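\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newcommand{\Proof}{\par\smallskip\noindent\textbf{Proof. }}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\s}{{\rm s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short proof of the one-third bound for domination in graphs
with minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bujt\'as's theorem that a graph of
order $n$ and minimum degree at least five has a dominating set of size at most
$n/3$. An exchange lemma and one double count replace the analysis of
configurations and the discharging in the original proof. With one more step,
the argument also gives the known bound $4n/11$ for minimum degree four and
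lowers $n/3$ to $17n/52$.
\end{abstract}

\section{Introduction}

Bujt\'as~\cite{B} proved that $\gamma\le n/3$ holds for every graph of order $n$
and minimum degree $\delta\ge 5$. The purpose of this paper is to give a simpler
proof of her theorem. All the tools needed are proved here.

\paragraph{Standard definitions.}
Graphs are finite and simple. For a vertex $v$ of $G=(V,E)$, we write $d(v)$ for
its degree and $N[v]$ for its closed neighborhood. For $W\subseteq V$, we put
$N[W]=\bigcup_{w\in W}N[w]$, and $e(W)$ denotes the number of edges of the
induced subgraph $G[W]$. Let $\gamma(W)$ be the least size of a set
$D\subseteq V$ with $W\subseteq N[D]$; note that $D$ need not lie in $W$. The
\emph{domination number} of $G$ is $\gamma(G)=\gamma(V)$.

\paragraph{Upper bounds in terms of the order and minimum degree.}
The general bound $\gamma\le\frac{n}{\delta+1}\sum_{j=1}^{\delta+1}\frac1j$ of
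Arnautov~\cite{Ar} and Payan~\cite{Pa} can be improved for small $\delta$.
Ore~\cite{O} obtained $n/2$ for $\delta\ge1$, and Reed~\cite{R} obtained $3n/8$
for $\delta\ge3$ by means of path covers. Reed's method led to $4n/11$ for
$\delta\ge4$~\cite{SX} and to $5n/14$ for $\delta\ge5$~\cite{XSC}. Bujt\'as and
Klav\v zar~\cite{BK} brought the last bound below $0.344\,n$ by analyzing a
greedy algorithm with vertex weights, and Bujt\'as~\cite{B} reached $n/3$ by
adding a discharging argument. We know of no other proof of this bound, and of
no earlier improvement of it. For $\delta\ge6$, see~\cite{BH}.

\paragraph{Our approach.}
The weighting and the greedy step come from~\cite{BK,B}. On a $5$-regular graph,
our function $f$ gives weight $35$ to an undominated vertex and $13+2i$ to a
dominated vertex with $i\ge1$ undominated neighbors. These are the weights
of~\cite{B}, except that $14$ is replaced by $15$ when $i=1$. Writing them as one
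linear formula reduces the seven greedy cases of~\cite{B} to two estimates.

The main difference comes after the greedy step. The proof in~\cite{B} goes on
to restrict the undominated components to six types, excludes four kinds of
configurations joining them, and then discharges. We observe instead that a
smallest counterexample is critical and connected, so that Lemma~\ref{lem} below
applies. The lemma says that $m$ remaining vertices can be dominated by at most
$(m+1)/2$ vertices, and a double count shows that their weight pays for this.

\paragraph{Cells.}
Let $W\subseteq V$. A \emph{cell} is a nonempty subset of $W$ that is contained
in $N[v]$ for some $v\in V$. Thus $\gamma(W)$ is the least number of cells into
which $W$ can be partitioned, and we call a partition into $\gamma(W)$ cells
\emph{optimal}. Let $H_W$ be the graph on $W$ whose edges are the two-element
cells. We use Ore's bound in the following form.

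\begin{obs}\label{obs}
If deleting some (possibly no) disjoint two-element cells from $G[W]$ leaves a
graph without isolated vertices, then $\gamma(W)\le|W|/2$.
\end{obs}

Indeed, take one dominating vertex for each deleted cell, and the smaller color
class of a spanning tree of each remaining component.

The next lemma is known. It is a hypergraph form of Gallai's theorem on
color-critical graphs~\cite{G}; see Stehl\'\i k~\cite{St} and Seb\H o~\cite{Se}.
The proof below adapts the exchange argument commonly used for the Tutte--Berge
formula (see~\cite[Chapter~24]{Sch}).

\begin{lemma}\label{lem}
If $H_W$ is connected and $\gamma(W\setminus\{t\})<\gamma(W)$ for every
$t\in W$, then $|W|\ge2\gamma(W)-1$.
\end{lemma}

\begin{proof}
For an optimal partition $\cP$, let $S(\cP)=\{x:\{x\}\in\cP\}$. This set is
independent in $H_W$, since otherwise two cells could be merged. Choose $\cP$
with $|S(\cP)|$ minimum. It suffices to show that $|S(\cP)|\le1$. If this fails,
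choose such a $\cP$ and distinct $u,v\in S(\cP)$ at the least possible distance
in $H_W$. Let $t$ be the neighbor of $u$ on a shortest $u$--$v$ path; then
$t\ne v$. By hypothesis, some optimal partition $\cQ$ contains $\{t\}$. Take one
that shares as many cells with $\cP$ as possible.

Let $x\in S(\cQ)\setminus\{t\}$, and let $C$ be the cell of $\cP$ containing $x$.
Then $t\notin C$, as $S(\cQ)$ is independent. If $C\ne\{x\}$, modify $\cQ$ by
moving all vertices of $C$ into the cell $\{x\}$. This does not increase the
number of cells, keeps $\{t\}$ and all shared cells, and creates the new shared
cell $C$, a contradiction. Hence $x\in S(\cP)$.

Also $u\notin S(\cQ)$, because $u$ is adjacent to $t$ in $H_W$. Therefore
$S(\cQ)\subseteq(S(\cP)\setminus\{u\})\cup\{t\}$, and equality holds by the
minimality of $|S(\cP)|$. But then $t,v\in S(\cQ)$ are closer than $u$ and $v$,
contrary to our choice.
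\end{proof}

\paragraph{Structure of the paper.}
Section~\ref{sec:5} contains the proof of the bound $n/3$.
Section~\ref{sec:4}, which is not needed for that proof, derives the bounds
$4n/11$ and $17n/52$.

\section{Graphs of minimum degree $5$}\label{sec:5}

\begin{theorem}[Bujt\'as~\cite{B}]\label{thm:5}
If $G$ has $n$ vertices and minimum degree at least $5$, then
$\gamma(G)\le n/3$.
\end{theorem}

\begin{proof}
Deleting an edge cannot decrease the domination number, so we may assume that no
two vertices of degree greater than $5$ are adjacent. For $W\subseteq V$, define
\[
f(W)=32\,|W|+13\,|N[W]|-4\,e(W).
\]
Since $e(V)\ge5n/2$, we have $f(V)\le35n$. It is therefore enough to prove that
\begin{equation}\label{eq:main}
105\,\gamma(W)\le f(W)\qquad\text{for every } W\subseteq V.
\end{equation}

Let $W$ be a smallest set violating~\eqref{eq:main}, and put $m=|W|$ and
$k=\gamma(W)$. Thus $m\ge1$ and $f(W)<105k$. We call the vertices of $W$
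\emph{white}. For $v\in N[W]$, let
\[
c(v)=|N[v]\cap W|\qquad\text{and}\qquad \s(v)=f(W)-f(W\setminus N[v]).
\]
The smaller set $W\setminus N[v]$ satisfies~\eqref{eq:main} and has
$\gamma(W\setminus N[v])\ge k-1$, so
\begin{equation}\label{eq:s}
\s(v)<105 .
\end{equation}
Note that $v$ itself drops out of $N[W]$ when $W$ is replaced by
$W\setminus N[v]$, which contributes $13$ to $\s(v)$.

\paragraph{Claim A.}
Every $v\in N[W]$ has $c(v)\le3$. If $v$ is adjacent to an isolated vertex of
$G[W]$, then $c(v)\le2$.

\Proof
Let $v$ be a vertex of maximum degree $d$ in $G[W]$, and suppose that $d\ge3$.
Each white neighbor of $v$ has degree at most $\min\{d,5\}$ in $G[W]$, because
for $d>5$ all neighbors of $v$ have degree $5$ in $G$. Every edge of $G[W]$ that
meets $N[v]$ is incident with one of these $d$ neighbors. Hence
\[
\s(v)\ge32(d+1)+13-4d\min\{d,5\}.
\]
The right side is $105$ for $d=3$, $109$ for $d=4$, and $45+12d$ for $d\ge5$,
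contradicting~\eqref{eq:s}.

So $G[W]$ has maximum degree at most $2$, and each vertex removed from $W$ lowers
$f$ by at least $32-8=24$. Thus $\s(v)\ge24\,c(v)+13$ for every $v\in N[W]$, and
\eqref{eq:s} gives $c(v)\le3$. If $v$ is adjacent to an isolated vertex $z$ of
$G[W]$, then removing $z$ destroys no edge, and $z$ also drops out of $N[W]$. The
estimate improves by $8+13$ to $\s(v)\ge24\,c(v)+34$, so $c(v)\le2$. \smallqed

\medskip
In particular, the components of $G[W]$ are cycles and paths, where a single
vertex counts as a path. By double counting,
\begin{equation}\label{eq:count}
\sum_{v\in N[W]}c(v)=\sum_{w\in W}|N[w]|\ge6m .
\end{equation}

\paragraph{Claim B.}
The graph $H_W$ is connected, and $m=2k-1$.

\Proof
If $H_W$ is disconnected, then $W$ splits into nonempty sets $W_1,W_2$ with
$N[W_1]\cap N[W_2]=\emptyset$. By minimality,
$f(W)=f(W_1)+f(W_2)\ge105(\gamma(W_1)+\gamma(W_2))\ge105k$, a contradiction.
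Further, each $t\in W$ satisfies
\[
105\,\gamma(W\setminus\{t\})\le f(W\setminus\{t\})\le f(W)-24<105k .
\]
Lemma~\ref{lem} now gives $m\ge2k-1$. On the other hand, Claim~A
and~\eqref{eq:count} yield $e(W)\le m$ and $|N[W]|\ge2m$. Hence
$105k>f(W)\ge54m$, and so $m<2k$. \smallqed

\medskip
If $m=1$, then $f(W)\ge32+13\cdot6>105$. Thus $m\ge3$ and $k\ge2$.

\paragraph{Claim C.}
The graph $G[W]$ has an isolated vertex $z$ and a further path component $P$.

\Proof
Since $k>m/2$, an isolated vertex $z$ exists by Observation~\ref{obs}. As $H_W$
is connected, there is a two-element cell $\{z,u\}$. If all other components of
$G[W]$ were cycles, deleting this cell would leave no isolated vertex, again
contradicting Observation~\ref{obs}. \smallqed

\paragraph{The final count.}
Consider the sum of the nonnegative terms $3-c(v)$ over $v\in N[W]$. The vertex
$z$ contributes $2$. The two ends of $P$, or its only vertex, contribute $2$ in
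total. The neighbors of $z$ are not white, and by Claim~A they contribute at
least $5$ in total. So~\eqref{eq:count} gives $3|N[W]|\ge6m+9$. Claim~C also
gives $e(W)\le m-2$, and therefore
\[
105k>f(W)\ge32m+13(2m+3)-4(m-2)=54m+47=108k-7 .
\]
This forces $k=2$ and $m=3$. Then no vertex dominates all of $W$, so $c(v)\le2$
for every $v$, while $c(z)=1$. Now~\eqref{eq:count} gives $2|N[W]|-1\ge18$, that
is, $|N[W]|\ge10$. Hence $f(W)\ge96+130-4>210=105k$. This contradiction
proves~\eqref{eq:main} and the theorem.
\end{proof}

\section{Graphs of minimum degree $4$, and a refinement}\label{sec:4}

With other coefficients, the final count leaves a single extremal situation.
Excluding it gives the theorem of Sohn and Xudong~\cite{SX}, which was reproved
in~\cite{B}, together with a strengthening of Theorem~\ref{thm:5}.

\begin{theorem}\label{thm:4}
Let $G$ have $n$ vertices and minimum degree at least $\delta$. Then
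$\gamma(G)\le4n/11$ if $\delta=4$, and $\gamma(G)\le17n/52$ if $\delta=5$.
\end{theorem}

\begin{proof}
Let $\delta\in\{4,5\}$. We may assume that no two vertices of degree greater than
$\delta$ are adjacent. Define
\[
g(W)=(\delta+3)|W|+3|N[W]|-e(W).
\]
(On $4$-regular graphs, $2g$ is the weighting used in~\cite{B}.) Since
$g(V)\le(\delta+12)n/2$, it suffices to prove that
$(4\delta+6)\gamma(W)\le g(W)$ for every $W\subseteq V$. Let $W$ be a smallest
counterexample, and define $m$, $k$, $c$ and $\s$ as before, with $g$ in place of
$f$. Then $\s(v)<4\delta+6$ for all $v\in N[W]$. We first check that Claims A--C
remain valid.

If $v$ has maximum degree $d\ge3$ in $G[W]$, then
\[
\s(v)\ge(\delta+3)(d+1)+3-d\min\{d,\delta\}.
\]
The right side equals $4\delta+6+(d-3)(\delta-d)$ for $d\le\delta$ and
$4\delta+6+3(d-\delta)$ for $d\ge\delta$, a contradiction. So each vertex removed
from $W$ lowers $g$ by at least $\delta+1$. Hence $\s(v)\ge(\delta+1)c(v)+3$ for
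all $v\in N[W]$, and $\s(v)\ge(\delta+1)c(v)+8$ if $v$ is adjacent to an isolated
vertex of $G[W]$. As $\delta\le5$, Claim~A follows.

Let $p=m-e(W)$ be the number of path components of $G[W]$, and let
\begin{equation}\label{eq:q}
q=3|N[W]|-(\delta+1)m=\sum_{v\in N[W]}\bigl(3-c(v)\bigr)
+\sum_{w\in W}\bigl(d(w)-\delta\bigr)\ge0 .
\end{equation}
Then $g(W)=(2\delta+3)m+p+q$, so $m<2k$. As in Claim~B, minimality shows that the
hypotheses of Lemma~\ref{lem} hold. Hence $m=2k-1$, and $p+q\le2\delta+2$. If
$m=1$, then $g(W)\ge\delta+3+3(\delta+1)=4\delta+6$. So $m\ge3$, and the proof of
Claim~C provides $z$ and $P$.

Each path component contributes $2$ to the first sum in~\eqref{eq:q}, and each
neighbor of $z$ contributes at least $1$. Thus $q\ge\delta+2p$, which forces
$p=2$ and $\delta+4\le q\le2\delta$. Since $q$ is divisible by $3$ when
$\delta=5$, we get $q=\delta+4$ for both values of $\delta$. Call the vertices of
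$N[W]\setminus W$ \emph{blue}. The equality means that every white vertex has
degree $\delta$, every neighbor of $z$ has $c=2$, and every other blue vertex has
$c=3$. All components of $G[W]$ other than $z$ and $P$ are cycles.

\begin{itemize}
\item \textbf{Case 1.} $P$ is a single vertex $v$.\\
A neighbor of $v$ is blue and has $c\le2$, so it is adjacent to $z$. Deleting the
cell $\{z,v\}$ leaves no isolated vertex, contrary to Observation~\ref{obs}.

\item \textbf{Case 2.} $P$ is an edge $uv$.\\
By Observation~\ref{obs}, $z$ forms no cell with a vertex of a cycle component.
So each of the $\delta$ neighbors of $z$ is adjacent to exactly one of $u$ and
$v$. Since $u$ and $v$ have exactly $\delta-1$ blue neighbors each, both
$\{z,u\}$ and $\{z,v\}$ are cells. As $2(\delta-1)>\delta$, we may assume that
$v$ has a blue neighbor $y$ not adjacent to $z$. Then $c(y)=3$, so $y$ has a
neighbor $a$ in a cycle component. Deleting the cells $\{z,u\}$ and $\{v,a\}$
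contradicts Observation~\ref{obs}.

\item \textbf{Case 3.} $P=v_1v_2v_3\dots$ has at least three vertices.\\
Removing $v_1,v_2,v_3$ from $W$ destroys at most three edges, and both $v_1$ and
$v_2$ drop out of $N[W]$. Hence $\s(v_2)\ge3(\delta+3)+6-3\ge4\delta+6$, a
contradiction. \qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks}

Bujt\'as~\cite{B} expected that $n/3$ is not tight for minimum degree $5$, and
Theorem~\ref{thm:4} confirms this. Her proof has one feature that ours lacks: it
directly describes an algorithm for finding the dominating set, whereas
Lemma~\ref{lem} works with optimal partitions.

For $\delta=6$, the inequality $(4\delta+6)\gamma(W)\le g(W)$ would give the
bound $3n/10$, but it does not hold for all $W$. Let $W$ consist of an edge $uv$
and a vertex $z$, where $z$ shares three neighbors with $u$ and three others with
$v$, and $u$ and $v$ have two further common neighbors. If these three vertices
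have degree $6$, then $\gamma(W)=2$ and $g(W)=59<60$.

\end{document}
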